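\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\zp}{\Z\pi}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\bfL}{\mathbf L}
\newcommand{\Lone}{\mathbf L\langle 1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Boundaries of aspherical manifolds]{A short proof of the Davis--Hillman criterion for bounding an aspherical manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Hillman gave a homological criterion for a closed manifold with a map to $K(\pi,1)$ to bound a compact aspherical manifold with fundamental group $\pi$. We simplify its proof. Both Poincar\'e--Lefschetz dualities come at once from the uniqueness of projective resolutions, and the four-dimensional case follows from the five-dimensional one, with no classification of the groups involved. The input from high-dimensional surgery is the same as theirs.
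\end{abstract}

\maketitle

This note concerns the existence of compact aspherical topological manifolds with a prescribed boundary. A connected space is {\em aspherical} if it has contractible universal cover. A map $c:Y\to X$ will be treated as a pair $(X,Y)$ by passing to its mapping cylinder. When $Y$ is a closed manifold, the pair is {\em realized rel $Y$} if there are a compact manifold $M$ and a homotopy equivalence $M\to X$ whose restriction to $\partial M$ is a homeomorphism onto $Y$ followed by $c$.

Suppose that $X$ is aspherical with fundamental group $\pi$. If $(X,Y)$ is realized by an $n$-manifold, then Poincar\'e--Lefschetz duality gives isomorphisms of abelian groups
\begin{equation}\tag{$*$}\label{star}
H^n(X,Y;\zp)\cong\Z,\qquad H^i(X,Y;\zp)=0\quad\text{for } i\neq n.
\end{equation}
The main result of Davis and Hillman \cite{DH} is a converse. It consists of the following two statements, which are their Theorems C and D.

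\begin{theorem}\label{PP}
Let $X$ be a finitely dominated aspherical space, $Y$ a Poincar\'e complex of dimension $n-1$, and $Y\to X$ a map satisfying \eqref{star}. Then $(X,Y)$ is an $n$-dimensional Poincar\'e pair.
\end{theorem}

For empty $Y$ this goes back to Johnson--Wall \cite{JW} and Bieri \cite{Bi}. Bieri and Eckmann \cite{BE} treated aspherical, $\pi_1$-injective boundary.

\begin{theorem}\label{ET}
Let $(X,Y)$ be an $n$-dimensional Poincar\'e pair in which $X$ is aspherical and $Y$ is a nonempty closed manifold, and let $\pi=\pi_1X$. The pair is realized rel $Y$ in each of the following cases:
\begin{enumerate}
\item $n\leq2$;
\item $n=4$ and $\pi$ is elementary amenable;
\item $n\geq5$ and $\pi$ satisfies the Farrell--Jones Conjecture in $K$- and $L$-theory.
\end{enumerate}
\end{theorem}

Combining them gives the criterion.

\begin{corollary}
Let $X=K(\pi,1)$ be finitely dominated and let $Y$ be a nonempty closed $(n-1)$-manifold with a map to $X$. In cases {\rm(1)--(3)}, the pair $(X,Y)$ is realized rel $Y$ if and only if \eqref{star} holds.
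\end{corollary}

The proof of Theorem \ref{PP} in \cite{DH} truncates a chain complex by a method of Wall, finds a fundamental class with an evaluation lemma, and verifies one of the two dualities. The other duality and the compatibility with $Y$ are then obtained from the solution by Klein, Qin and Su of a conjecture of Wall \cite[Corollary C]{KQS}. We begin instead with a chain equivalence between two resolutions of $\Z$, and read off the fundamental class from it. Because $X$ is aspherical, the two cap products are forced to be this equivalence and its dual. The condition on $Y$ then follows from the five lemma in a single degree. Only textbook homological algebra is needed.

The proof of Theorem \ref{ET}(2) in \cite{DH} uses a four-dimensional version of the total surgery obstruction, and the classification in \cite{DH2} of the elementary amenable groups which can occur. We need neither. We realize $X\times S^1$ and cut the resulting 5-manifold, using Shaneson's splitting homomorphism. For the Farrell--Jones Conjecture we quote Wegner's theorem on virtually solvable groups, where \cite{DH2} quotes its polycyclic and Baumslag--Solitar cases.

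We claim no simplification of Theorem \ref{ET}(1) or (3). As in \cite{DH}, these rest on the theorem of Eckmann and M\"uller and on Ranicki's total surgery obstruction, and the argument for Lemma \ref{vanishing} is that of Davis and Hillman. The deductions are written out, so that no result of \cite{DH}, \cite{DH2} or \cite{KQS} is assumed.

Section \ref{definitions} fixes conventions. Section \ref{duality} proves Theorem \ref{PP}. Section \ref{assembly} contains two lemmas on assembly maps, and Section \ref{existence} proves Theorem \ref{ET}.

\section{Chain complexes, cap products, and Poincar\'e pairs}\label{definitions}

The material in this section is standard; see \cite{Wa67} and \cite{R80}. Let $\Lambda=\zp$. A homomorphism $w:\pi\to\{\pm1\}$ defines an involution on $\Lambda$ by $\ol g=w(g)g^{-1}$. Modules are left modules, and $\ol B$ denotes $B$ with the right action $br=\ol r b$. For a chain complex $E$, the dual complex $E^{n-*}$ has $\Hom_\Lambda(E_{n-i},\Lambda)$ in degree $i$, with the left action $(r\phi)(e)=\phi(e)\ol r$.

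A complex is {\em perfect} if it is chain equivalent to a bounded complex of finitely generated projective modules. For perfect $E$ and $F$, the formula $e\otimes f\mapsto(\phi\mapsto\ol{\phi(e)}f)$, with the usual signs, gives an isomorphism
\begin{equation}\label{slant}
H_n(\ol E\otimes_\Lambda F)\cong[E^{n-*},F]
\end{equation}
onto the group of homotopy classes of chain maps. Indeed, the formula is an isomorphism for finitely generated projective modules, and both sides are invariant under chain equivalence. Call $u\in H_n(\ol E\otimes_\Lambda F)$ {\em nonsingular} if it corresponds to a chain equivalence.

Let $T:\ol E\otimes_\Lambda F\to\ol F\otimes_\Lambda E$ be the switch $e\otimes f\mapsto(-1)^{|e||f|}f\otimes e$. Under \eqref{slant} it takes a map $E^{n-*}\to F$ to its dual $F^{n-*}\to E$; for based modules it is the conjugate transpose. Hence $Tu$ is nonsingular whenever $u$ is.

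Now let $(X,Y)$ be a pair of finitely dominated spaces, with $X$ connected and $\pi=\pi_1X$. Let $\widehat Y$ be the preimage of $Y$ in the universal cover $\wt X$, and write
\[
P=S_*(\wt X),\qquad C=S_*(\wt X,\widehat Y)
\]
for the singular chain complexes. Finite domination implies that $P$ and $S_*(\widehat Y)$ are perfect \cite{Wa65}, and therefore so is $C$. The Alexander--Whitney diagonal induces equivariant chain maps
\[
\Delta_1:C\to C\otimes_\Z P,\qquad \Delta_2:C\to P\otimes_\Z C.
\]
If $\varepsilon:P\to\Z$ is the augmentation, then
\begin{equation}\label{counit}
(\id\otimes\varepsilon)\Delta_1=\id_C=(\varepsilon\otimes\id)\Delta_2.
\end{equation}
Since $\ol\Z\otimes_\Lambda(E\otimes_\Z F)=\ol E\otimes_\Lambda F$, a class $z\in H_n(X,Y;\ol\Z)$ determines classes
\[
\Delta_1z\in H_n(\ol C\otimes_\Lambda P),\qquad \Delta_2z\in H_n(\ol P\otimes_\Lambda C).
\]
The corresponding maps $C^{n-*}\to P$ and $P^{n-*}\to C$ are the two {\em cap products} with $z$. If they are chain equivalences, then tensoring with any module $B$ gives isomorphisms
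\begin{equation}\label{caps}
\begin{split}
\cap z&:H^i(X,Y;B)\xrightarrow{\cong}H_{n-i}(X;\ol B),\\
\cap z&:H^i(X;B)\xrightarrow{\cong}H_{n-i}(X,Y;\ol B).
\end{split}
\end{equation}
Conversely, \eqref{caps} for $B=\Lambda$ implies that they are chain equivalences, since the complexes are perfect. So the definition used in \cite{DH} can be put as follows.

\begin{definition}
The pair $(X,Y)$ is an {\em $n$-dimensional Poincar\'e pair} if there are an orientation character $w$ and a fundamental class $z\in H_n(X,Y;\ol\Z)$ such that
\begin{itemize}
\item $\Delta_1z$ and $\Delta_2z$ are nonsingular, and
\item $Y$ is an $(n-1)$-dimensional Poincar\'e complex with orientation character $w|_Y$ and fundamental class $\partial z$.
\end{itemize}
Here a {\em Poincar\'e complex} is a finitely dominated space each of whose components satisfies the first condition relative to the empty set.
\end{definition}

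\section{Poincar\'e duality for aspherical pairs}\label{duality}

\begin{proof}[Proof of Theorem \ref{PP}]
Let $w$ be the character by which $\pi$ acts on the infinite cyclic right module $H^n(X,Y;\Lambda)$. With this choice, \eqref{star} says that the only homology of $C^{n-*}$ is the trivial module $\Z$ in degree zero. A bounded complex of projectives with this homology is chain equivalent to a projective resolution of $\Z$: as long as its lowest term is in negative degree, the differential onto that term splits and can be cancelled. Since $X$ is aspherical, $P$ is also a projective resolution of $\Z$. Thus $C^{n-*}\simeq P$, and by \eqref{slant} there is a nonsingular class
\[
u\in H_n(\ol C\otimes_\Lambda P).
\]

As $C$ is a nonnegative complex of free modules and $\varepsilon$ is a homology isomorphism, $\id\otimes\varepsilon$ induces an isomorphism
\[
\varepsilon_*:H_n(\ol C\otimes_\Lambda P)\xrightarrow{\cong}H_n(\ol C\otimes_\Lambda\Z)=H_n(X,Y;\ol\Z).
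\]
Put $z=\varepsilon_*u$. By \eqref{counit}, $\varepsilon_*$ also sends both $\Delta_1z$ and $T\Delta_2z$ to $z$. Therefore
\[
\Delta_1z=u,\qquad\Delta_2z=Tu,
\]
and both classes are nonsingular.

It remains to identify $w|_Y$ and $\partial z$. Cap products with $z$ and $\partial z$ map the integral cohomology sequence of $(X,Y)$ to its homology sequence with coefficients $\ol\Z$, commuting up to sign. By \eqref{caps} and the five lemma,
\[
\cap\,\partial z:H^0(Y;\Z)\to H_{n-1}(Y;\ol\Z)
\]
is an isomorphism. So for each component $Y_\alpha$, the group $H_{n-1}(Y_\alpha;\ol\Z)$ is infinite cyclic, generated by the corresponding component $z_\alpha$ of $\partial z$. By hypothesis $Y_\alpha$ is a Poincar\'e complex, with some orientation character $w_\alpha$. Its duality identifies this group with the invariants of $\pi_1Y_\alpha$ acting on $\Z$ through $ww_\alpha$. These are nonzero only if $w|_{Y_\alpha}=w_\alpha$. The generator $z_\alpha$ is then one of the two fundamental classes of $Y_\alpha$.
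\end{proof}

\begin{remark}
Comparing a resolution with its dual is the classical method for Poincar\'e duality groups; see \cite[Section VIII.10]{Br}. Treating a duality map as an element of a tensor product is the standard device of algebraic surgery \cite{R80}. That either duality in \eqref{caps} implies the other, for arbitrary finitely dominated pairs, is \cite[Theorem B]{KQS}, and our last paragraph is a direct proof of the boundary assertion in \cite[Corollary C]{KQS}.

Finite domination of $X$ was used in the argument only to know that $P$ is perfect. So the dualities also hold when $\pi$ is merely of type FP, as in \cite[Section 2]{DH}.
\end{remark}

\section{Assembly maps and the Borel Conjecture}\label{assembly}

Let $\bfL$ be the periodic quadratic $L$-theory spectrum of $\Z$, and $\Lone$ its 1-connective cover. For a connected space $X$ with fundamental group $\pi$ and character $w$, Ranicki's structure groups $\cS_m(X,w)$ lie in an exact sequence
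\begin{multline*}
H_m(X,w;\Lone)\xrightarrow{A_m}L_m(\zp,w)\to\cS_m(X,w)\\
\to H_{m-1}(X,w;\Lone)\xrightarrow{A_{m-1}}L_{m-1}(\zp,w),
\end{multline*}
where $A_*$ is the assembly map and homology is twisted by $w$ \cite[Sections 14, 15 and Appendix A]{R92}.

For a torsion-free group $\pi$, the Farrell--Jones Conjecture in $K$- and $L$-theory (FJC) will be used in two ways. First, $\Wh(\pi)$, $\wt K_0(\zp)$ and the negative $K$-groups of $\zp$ vanish. Hence decorations on $L$-groups may be ignored, and a finitely dominated $K(\pi,1)$ has the homotopy type of a finite complex \cite{Wa65}. Second, the periodic assembly map
\[
H_*(K(\pi,1),w;\bfL)\to L_*(\zp,w)
\]
is an isomorphism. Note that if $K(\pi,1)$ is finitely dominated, then $\pi$ has finite cohomological dimension and so is torsion-free.

\begin{lemma}\label{vanishing}
Let $X=K(\pi,1)$ be finitely dominated, and suppose that $\pi$ satisfies the FJC. If $H_p(X;B)=0$ for all $p\geq m$ and all coefficient modules $B$, then $\cS_m(X,w)=0$.
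\end{lemma}

\begin{proof}
The FJC identifies $A_*$ with the map induced by $\Lone\to\bfL$. The cofiber $\bfL/\Lone$ has no homotopy in positive degrees, so the Atiyah--Hirzebruch spectral sequence gives $H_m(X,w;\bfL/\Lone)=0$. Thus $A_m$ is surjective and $A_{m-1}$ is injective.
\end{proof}

\begin{lemma}\label{amenable}
An elementary amenable group of finite cohomological dimension satisfies the FJC.
\end{lemma}

\begin{proof}
Such a group is torsion-free, and its Hirsch length is at most its cohomological dimension \cite{Hi}. Hillman and Linnell \cite{HL} show that an elementary amenable group of finite Hirsch length has a locally finite normal subgroup with virtually solvable quotient. So the group is virtually solvable. Wegner \cite{We} proves the FJC for all virtually solvable groups, in the version with coefficients in additive categories, which covers the twisting by $w$.
\end{proof}

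\begin{remark}
The two lemmas also give the uniqueness result \cite[Theorem A]{DH}, by the argument there but without the classification in \cite{DH2}. Let $M$ be a compact aspherical $n$-manifold, with $n$ and $\pi_1M$ as in case (2) or (3) of Theorem \ref{ET}. Then $\cS_{n+1}(M,w)=0$. This group is in bijection with the structure set of $M$ rel $\partial M$, by \cite[Theorem 18.5]{R92} together with \cite[Chapter 11]{FQ} when $n=4$. So the Borel Conjecture holds for $M$.
\end{remark}

\section{The existence of aspherical manifolds with given boundary}\label{existence}

We use three general theorems of surgery, none of which involves asphericity. In each, $(X,Y)$ is an $n$-dimensional Poincar\'e pair, $Y$ is a closed manifold, and $X$ is connected and homotopy equivalent to a finite complex. We write $\pi=\pi_1X$ and assume $\Wh(\pi)=0$. A {\em normal map} has degree one, has a compact topological manifold as its source, and is a homeomorphism on the boundary. Its surgery obstruction is denoted by $\sigma$.

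\begin{itemize}
\item[(R)] If $n\geq5$, there is an element of $\cS_n(X,w)$, the total surgery obstruction, which vanishes if and only if $(X,Y)$ is realized rel $Y$. This is Ranicki's theorem \cite[Theorem 17.4]{R92}; see \cite[Section 4.2]{R02} for the statement rel boundary and \cite[Appendix A]{R92} for nontrivial $w$.

\item[(S)] Suppose also that $\Wh(\pi\times\Z)=0$. There is a homomorphism
\[
\beta:L_{n+1}(\Z[\pi\times\Z],w)\to L_n(\zp,w)
\]
such that $\beta\sigma(h)=\sigma(f)$ whenever $h:W\to X\times S^1$ is a normal map transverse to $X\times\{1\}$ and $f:h^{-1}(X\times\{1\})\to X$ is its restriction. This is due to Shaneson \cite{Sh}; see also \cite{R86}. The statement for $n=4$ follows from that for $n=8$, since multiplication by $\mathbb{CP}^2$ preserves surgery obstructions \cite[II, Section 8]{R80}.

\item[(FQ)] If $n=4$ and $\pi$ is elementary amenable, a normal map $f$ to $(X,Y)$ with $\sigma(f)=0$ is normally bordant rel boundary to a homotopy equivalence. See \cite[Section 11.3]{FQ} and \cite{BKKPR}.
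\end{itemize}

\begin{proof}[Proof of Theorem \ref{ET}]
Since $X$ is connected and $Y$ is nonempty, $H^0(X,Y;-)$ and $H_0(X,Y;-)$ vanish. By \eqref{caps},
\begin{equation}\label{dimension}
H_p(X;-)=0=H^p(X;-)\qquad\text{for }p\geq n.
\end{equation}

We begin with case (3). By the FJC, $X$ is homotopy equivalent to a finite complex and $\Wh(\pi)=0$. By \eqref{dimension} and Lemma \ref{vanishing}, $\cS_n(X,w)=0$. Now apply (R).

In case (2), Lemma \ref{amenable} applies to both $\pi$ and $\pi\times\Z$. In particular their Whitehead groups vanish and $X$ is homotopy equivalent to a finite complex. The aspherical Poincar\'e pair $(X\times S^1,Y\times S^1)$ has dimension 5, so case (3) gives a compact 5-manifold $W$ and a homotopy equivalence
\[
h:W\to X\times S^1
\]
which maps $\partial W$ homeomorphically onto $Y\times S^1$. Pulling back the stable normal bundle of $W$ along a homotopy inverse makes $h$ a normal map, with $\sigma(h)=0$. On $\partial W$ it is already transverse to $X\times\{1\}$. By topological transversality \cite[Chapter 9]{FQ}, a homotopy rel $\partial W$ makes it transverse everywhere. The restriction $f$ of $h$ to the preimage is then a normal map to $(X,Y)$, and $\sigma(f)=\beta(0)=0$ by (S). Hence (FQ) realizes $(X,Y)$ rel $Y$.

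In case (1), suppose first that $\pi$ is trivial. Then $X$ is contractible and $Y$ has the homology of $S^{n-1}$. So $Y\cong S^{n-1}$, and we take $M=D^n$. If $\pi$ is nontrivial, then $n=2$ by \eqref{dimension}, and $\pi$ is infinite. Hence
\[
H_1(\widehat Y)\cong H_2(\wt X,\widehat Y)\cong H^0(X;\zp)=0,
\]
so every circle of $Y$ is $\pi_1$-injective. Thus $\pi$, with the subgroups carried by these circles, is a two-dimensional Poincar\'e duality pair of groups in the sense of \cite{BE}. Eckmann and M\"uller \cite{EM} prove that every such pair is geometric. That is, there are a compact surface $M$, a bijection between the components of $\partial M$ and those of $Y$, and an isomorphism $\pi_1M\to\pi$ which matches the corresponding cyclic subgroups up to conjugacy. Choose a homeomorphism $\partial M\to Y$ inducing these isomorphisms of cyclic groups, and a homotopy equivalence $M\to X$ inducing $\pi_1M\to\pi$. The two resulting maps $\partial M\to X$ are homotopic, since on each circle they represent the same conjugacy class. The homotopy extension property allows us to make them equal.
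\end{proof}

\begin{remark}
The hypothesis $Y\neq\emptyset$ enters through \eqref{dimension}. For an aspherical Poincar\'e complex of dimension $n$ whose group satisfies the FJC, the calculation in Lemma \ref{vanishing} gives $\cS_n(X,w)\cong\Z$. As observed in \cite{DH}, this is why the method does not settle Wall's question on the existence of closed aspherical manifolds.
\end{remark}

\end{document}
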